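\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{mathtools,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Assumption}[Theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tT}{\mathrm{T}}
\DeclareMathOperator{\SPD}{SPD}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{A Short Existence Proof for the ML-Estimator of Scatter Matrix and Degree of Freedom of the Student-$t$ Distribution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the existence theorem of Hasannasab, Hertrich, Laus and Steidl for the centered multivariate Student-$t$ distribution with unknown scatter matrix $\Sigma$ and unknown degree of freedom $\nu$. It states that the negative log-likelihood function has a minimizer unless all minimizing sequences tend to the Gaussian estimator. We write this function as a sum of terms which are bounded from below. On a sublevel set each term is then also bounded from above, and this makes the set compact once $\nu=\infty$ is admitted. The proof uses only calculus, basic linear algebra and Hadamard's determinant inequality. It works under a weaker assumption on the samples than the original one, and we show that this assumption is necessary.
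\end{abstract}

%------------------------------------------
\section{Introduction}\label{sec:intro}
%------------------------------------------
The Student-$t$ distribution is a standard model for data with outliers. It was advocated for robust statistical modeling in \cite{LLT89} and applied to the removal of impulsive noise from images in \cite{LS19}. Its parameters are commonly computed by descent methods for the negative log-likelihood function $L$, such as the EM algorithm. This raises the question whether $L$ has a minimizer at all.

For a known degree of freedom $\nu$, the answer goes back to Maronna \cite{M76} and Kent and Tyler \cite{KT91}, and the limiting case $\nu=0$ was treated by Tyler \cite{T87}. A survey is given in \cite{DPS15}. Weighted samples were considered by Laus and Steidl \cite{LS19} and matrix-valued samples, still for known $\nu$, in \cite{ABP26}.

For unknown $\nu$ and known location, the existence theorem is due to Hasannasab, Hertrich, Laus and Steidl \cite[Theorem 3.2]{HHLS21}, and theirs is the only proof we know of. It examines separately the sequences along which $\nu$ tends to zero, to a positive number and to infinity. For the first kind, one passes to limits of the eigenvectors of a degenerating sequence of matrices, distributes the samples over the resulting flag of subspaces and runs an induction along the flag. The other two kinds are reduced to the coercivity of $L$ for fixed $\nu$ from \cite[Theorem 4.3]{LS19}, which is proved by a second argument of this type.

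We replace all three parts by one compactness argument, which needs neither limits of eigenvectors nor any result for fixed $\nu$. The point is that the difference between $L$ and Tyler's function $L_0$ is a sum of explicit scalar functions which already control $\nu$ and every Mahalanobis distance. Therefore $L_0$ only has to be \emph{bounded from below}. Such a bound is known: it amounts to the finiteness of a rank-one Brascamp--Lieb constant, see Barthe \cite{B98} and Bennett, Carbery, Christ and Tao \cite{BCCT08}. We prove it in a few lines by combining Hadamard's inequality with the greedy choice of a basis in the manner of Edmonds \cite{E71}. A related greedy selection occurs in \cite{BCCT08}.

The outline is the following: Section~\ref{sec:ML} introduces $L$ and its splitting. In Section~\ref{sec:exist} we prove the existence theorem and show that its assumption cannot be relaxed. Two elementary lemmas on the cases $\nu=0$ and $\nu=\infty$ are proved in the appendix.

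%------------------------------------------
\section{Likelihood of the Student-$t$ Distribution and its Splitting}\label{sec:ML}
%------------------------------------------
Let $\SPD(d)$ be the set of symmetric, positive definite $d\times d$ matrices and let $|\Sigma|$ denote the determinant. For $\nu>0$ and $\Sigma\in\SPD(d)$, the centered Student-$t$ distribution on $\R^d$ has the density
\[
p(x|\nu,\Sigma)=\frac{\Gamma\left(\frac{d+\nu}{2}\right)}{\Gamma\left(\frac{\nu}{2}\right)(\pi\nu)^{\frac d2}|\Sigma|^{\frac12}}
\Bigl(1+\frac1\nu\, x^\tT\Sigma^{-1}x\Bigr)^{-\frac{d+\nu}{2}}.
\]
Throughout, we fix samples $x_1,\ldots,x_n\in\R^d$ and weights $w_1,\ldots,w_n>0$ with $\sum_{i=1}^n w_i=1$, and we abbreviate $\delta_i\coloneqq x_i^\tT\Sigma^{-1}x_i$. Up to an additive constant, $-2\sum_{i=1}^n w_i\log p(x_i|\nu,\Sigma)$ equals
\begin{equation}\label{eq:L}
L(\nu,\Sigma)\coloneqq 2\log\frac{\Gamma\left(\frac\nu2\right)}{\Gamma\left(\frac{d+\nu}{2}\right)}-\nu\log\nu
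+(d+\nu)\sum_{i=1}^n w_i\log(\nu+\delta_i)+\log|\Sigma|.
\end{equation}
In the rest of this section, let all samples be nonzero, so that $\delta_i>0$. Expanding the logarithms shows that
\begin{equation}\label{eq:split}
L(\nu,\Sigma)=L_0(\Sigma)+g(\nu)+\sum_{i=1}^n w_i\,h_\nu(\delta_i),
\end{equation}
where
\begin{align*}
L_0(\Sigma)&\coloneqq d\sum_{i=1}^n w_i\log\delta_i+\log|\Sigma|,\\
g(\nu)&\coloneqq 2\log\frac{\Gamma\left(\frac\nu2\right)}{\Gamma\left(\frac{d+\nu}{2}\right)}
+\nu\log\Bigl(1+\frac d\nu\Bigr)+d\log\Bigl(1+\frac\nu d\Bigr),\\
h_\nu(s)&\coloneqq (d+\nu)\log\frac{\nu+s}{\nu+d}-d\log\frac sd,\qquad s>0.
\end{align*}
Here $L_0$ is the objective function of Tyler's estimator \cite{T87}. Formula \eqref{eq:split} is an integrated form of the decomposition of $\partial L/\partial\nu$ which is used in \cite[Section 4]{HHLS21} to study the zeros of this derivative.

Next, we admit $\nu=\infty$, where $(0,\infty]$ carries the topology of the extended real line. We have $\Gamma(x+\frac d2)/\bigl(x^{d/2}\Gamma(x)\bigr)\to1$ as $x\to\infty$, see \cite[6.1.46]{AS65}, and $(d+\nu)\log\bigl(1+\frac{s-d}{d+\nu}\bigr)\to s-d$ locally uniformly in $s$ as $\nu\to\infty$. Hence $g$ and $(\nu,s)\mapsto h_\nu(s)$ are continuously extended by
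\[
g(\infty)\coloneqq d+d\log\frac2d,\qquad h_\infty(s)\coloneqq s-d-d\log\frac sd.
\]
By \eqref{eq:split}, $L$ becomes a continuous function on $\Theta\coloneqq(0,\infty]\times\SPD(d)$, and its new values are those of the Gaussian negative log-likelihood function
\begin{equation}\label{eq:gauss}
L(\infty,\Sigma)=d\log2+\sum_{i=1}^n w_i\delta_i+\log|\Sigma|.
\end{equation}
We will use three properties of $g$ and $h_\nu$.
\begin{itemize}
\item[(P1)] As $\nu\to0$, we have $\Gamma(\frac\nu2)\to\infty$ and thus $g(\nu)\to\infty$. Being continuous on $(0,\infty]$, the function $g$ is therefore bounded from below.
\item[(P2)] For $0<a\le\nu\le\infty$, we have $0\le h_a\le h_\nu$. Indeed, $h_0=0$ and
\[
\frac{\partial}{\partial\nu}h_\nu(s)=\frac{\nu+d}{\nu+s}-1-\log\frac{\nu+d}{\nu+s}\ge0.
\]
\item[(P3)] For fixed $a\in(0,\infty)$, we have $h_a(s)=-d\log s+O(1)$ as $s\to0$ and $h_a(s)=a\log s+O(1)$ as $s\to\infty$. So $h_a(s)\to\infty$ in both cases.
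\end{itemize}

%------------------------------------------
\section{Existence of Minimizers}\label{sec:exist}
%------------------------------------------
In this section, we prove the existence theorem under the following condition.

\begin{Assumption}\label{ass}
Every linear subspace $V\subseteq\R^d$ satisfies $\ \sum_{i:\,x_i\in V}w_i\le\frac{\dim V}{d}$.
\end{Assumption}

Choosing $V=\{0\}$ and $V=\operatorname{span}\{x_1,\ldots,x_n\}$, we see that the samples are then nonzero and span $\R^d$. In particular,
\[
\hat\Sigma\coloneqq\sum_{i=1}^n w_ix_ix_i^\tT\in\SPD(d).
\]
In \cite[Assumption 3.1]{HHLS21} it is required that any $d$ or fewer samples are linearly independent and that $w_i<\frac1d$ for all $i$. In that situation a subspace of dimension $k<d$ contains at most $k$ samples, so that Assumption~\ref{ass} holds. Thus the next theorem contains \cite[Theorem 3.2]{HHLS21}.

We need two facts from the appendix: $L_0$ is bounded from below (Lemma~\ref{lem:tyler}), and $L(\infty,\cdot)$ has compact sublevel sets and the unique minimizer $\hat\Sigma$ (Lemma~\ref{lem:gauss}). By a \emph{minimizing sequence} we mean a sequence in $\R_{>0}\times\SPD(d)$ along which $L$ tends to its infimum over this set.

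\begin{Theorem}\label{thm:main}
Let Assumption~\ref{ass} be fulfilled. Then the set $K_c\coloneqq\{(\nu,\Sigma)\in\Theta: L(\nu,\Sigma)\le c\}$ is compact for every $c\in\R$, and precisely one of the following alternatives occurs:
\begin{enumerate}
\item[(i)] For some minimizing sequence $(\nu_r,\Sigma_r)_r$, the sequence $(\nu_r)_r$ has a finite cluster point. In this case, $L$ attains its minimum on $\R_{>0}\times\SPD(d)$, and all minimizers in this set are critical points of $L$.
\item[(ii)] All minimizing sequences $(\nu_r,\Sigma_r)_r$ satisfy $\nu_r\to\infty$. In this case, they all satisfy $\Sigma_r\to\hat\Sigma$, the maximum likelihood estimator for $\mathcal N(0,\Sigma)$.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Lemma~\ref{lem:tyler}, (P1) and (P2), each of the $n+2$ summands in \eqref{eq:split} is bounded from below on $\Theta$. Hence each of them is bounded from above on $K_c$.

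By (P1), the bound on $g(\nu)$ gives some $a\in(0,\infty)$ with $\nu\ge a$ on $K_c$. By (P2), $h_a(\delta_i)\le h_\nu(\delta_i)$ is then bounded from above on $K_c$, so that by (P3) all $\delta_i$ stay in a compact subinterval of $(0,\infty)$. Consequently,
\[
L(\infty,\Sigma)=L_0(\Sigma)+g(\infty)+\sum_{i=1}^n w_i\,h_\infty(\delta_i)
\]
is bounded from above for $(\nu,\Sigma)\in K_c$, and by Lemma~\ref{lem:gauss} the matrix $\Sigma$ stays in a compact set $C\subset\SPD(d)$. As a closed subset of $[a,\infty]\times C$, the set $K_c$ is compact.

Every minimizing sequence lies in some $K_c$. Its cluster points minimize $L$ on $\Theta$, because $L$ is continuous and $\R_{>0}\times\SPD(d)$ is dense in $\Theta$. Since a sequence of positive numbers tends to infinity if and only if it has no finite cluster point, precisely one of the following two cases occurs.

\smallskip\noindent
\textbf{Case 1:} For some minimizing sequence, $(\nu_r)_r$ has a finite cluster point. By compactness, a subsequence of $(\nu_r,\Sigma_r)_r$ converges to some $(\nu^*,\Sigma^*)\in\Theta$ with $\nu^*<\infty$. This is a minimizer in $\R_{>0}\times\SPD(d)$. As $L$ is differentiable on this open set, its gradient vanishes at each such minimizer.

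\smallskip\noindent
\textbf{Case 2:} Every minimizing sequence satisfies $\nu_r\to\infty$. Then each cluster point of such a sequence has the form $(\infty,\Sigma^*)$, where $\Sigma^*$ minimizes $L(\infty,\cdot)$. By Lemma~\ref{lem:gauss} we get $\Sigma^*=\hat\Sigma$. A sequence in a compact set with only one cluster point converges, so that $\Sigma_r\to\hat\Sigma$.
\end{proof}

Assumption~\ref{ass} says that the condition $\sum_{i:\,x_i\in V}w_i<\frac{\nu+\dim V}{\nu+d}$, $V\ne\R^d$, of Kent and Tyler \cite{KT91} holds for all $\nu>0$ simultaneously. The usual way of testing their condition, by letting $\Sigma$ collapse onto $V$, shows that the theorem fails without it.

\begin{Proposition}\label{prop:sharp}
If Assumption~\ref{ass} is violated, then $L(\nu,\cdot)$ is unbounded from below for all sufficiently small $\nu>0$. In particular, there is a minimizing sequence with constant $\nu_r$, but no minimizer.
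\end{Proposition}

\begin{proof}
Let $V$ be a subspace of dimension $k$ with $\omega\coloneqq\sum_{i:\,x_i\in V}w_i>\frac kd$, and let $P$ be the orthogonal projection onto $V$. For $t\ge1$, set $\Sigma_t\coloneqq P+t^{-1}(I-P)$. Then $|\Sigma_t|=t^{k-d}$. Further, $\delta_i=\|x_i\|^2$ if $x_i\in V$, and $\nu+\delta_i\le t(\nu+\|x_i\|^2)$ otherwise. Now \eqref{eq:L} yields
\[
L(\nu,\Sigma_t)\le L(\nu,I)+\bigl(k-d\omega+\nu(1-\omega)\bigr)\log t.
\]
For small $\nu$ the factor of $\log t$ is negative, and we let $t\to\infty$.
\end{proof}

This also explains why the location $\mu$ has to be fixed in the theorem. For $\mu=x_1$, the centered samples $x_i-\mu$ violate Assumption~\ref{ass} with $V=\{0\}$. So the likelihood is unbounded as a function of $(\nu,\mu,\Sigma)$, as was pointed out by Fern\'andez and Steel \cite{FS99}.

%------------------------------------------
\appendix
\section{Auxiliary Lemmas}
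%------------------------------------------
Recall Hadamard's inequality $\det(y_1,\ldots,y_d)^2\le\|y_1\|^2\cdots\|y_d\|^2$ for $y_1,\ldots,y_d\in\R^d$.

\begin{Lemma}\label{lem:tyler}
Let Assumption~\ref{ass} be fulfilled, and let $\kappa>0$ be the minimum of $\det\bigl((x_k)_{k\in J}\bigr)^2$ over all $J\subseteq\{1,\ldots,n\}$ for which $(x_k)_{k\in J}$ is a basis of $\R^d$. Then $L_0(\Sigma)\ge\log\kappa$ for all $\Sigma\in\SPD(d)$.
\end{Lemma}

\begin{proof}
Fix $\Sigma$ and number the samples such that $\delta_1\le\cdots\le\delta_n$. Let $V_0\coloneqq\{0\}$, $V_k\coloneqq\operatorname{span}\{x_1,\ldots,x_k\}$ and $J\coloneqq\{k: x_k\notin V_{k-1}\}$. Then $(x_k)_{k\in J}$ is a basis of $V_n=\R^d$. By Assumption~\ref{ass}, the numbers
\[
a_k\coloneqq\dim V_k-d\,(w_1+\cdots+w_k)
\]
are nonnegative, and $a_0=a_n=0$. Summation by parts gives
\[
d\sum_{k=1}^n w_k\log\delta_k-\sum_{k\in J}\log\delta_k
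=\sum_{k=1}^n(a_{k-1}-a_k)\log\delta_k
=\sum_{k=1}^{n-1}a_k\log\frac{\delta_{k+1}}{\delta_k}\ge0.
\]
Together with Hadamard's inequality for the vectors $\Sigma^{-1/2}x_k$, $k\in J$, this implies
\[
L_0(\Sigma)\ge\log\Bigl(|\Sigma|\prod_{k\in J}\delta_k\Bigr)\ge\log\Bigl(\det\bigl((x_k)_{k\in J}\bigr)^2\Bigr)\ge\log\kappa.\qedhere
\]
\end{proof}

The second lemma is the textbook computation of the Gaussian estimator.

\begin{Lemma}\label{lem:gauss}
Let Assumption~\ref{ass} be fulfilled. Then the sublevel sets of $L(\infty,\cdot)$ are compact subsets of $\SPD(d)$, and $\hat\Sigma$ is its only minimizer.
\end{Lemma}

\begin{proof}
The map $\Sigma\mapsto M\coloneqq\hat\Sigma^{1/2}\Sigma^{-1}\hat\Sigma^{1/2}$ is a homeomorphism of $\SPD(d)$. Let $\lambda_1,\ldots,\lambda_d$ be the eigenvalues of $M$. Since $\sum_{i=1}^n w_i\delta_i=\tr M$ and $|\Sigma|=|\hat\Sigma|/|M|$, formula \eqref{eq:gauss} reads
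\[
L(\infty,\Sigma)=d\log2+\log|\hat\Sigma|+\sum_{j=1}^d(\lambda_j-\log\lambda_j).
\]
The function $\lambda-\log\lambda$ is minimal only at $\lambda=1$ and tends to infinity as $\lambda\to0$ and as $\lambda\to\infty$. Hence the minimum is attained exactly for $M=I$, that is, $\Sigma=\hat\Sigma$. Moreover, a sublevel set is closed, and on it all $\lambda_j$ stay in a compact subinterval of $(0,\infty)$. So it is compact.
\end{proof}

\end{document}
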